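\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{{\mathbf C}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\ZZ}{{\mathbf Z}}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\cells}{cells}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Face numbers of Newton polytopes of arithmetic circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the logarithmic order of the largest number of faces of the Newton
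polytope of a polynomial in $n\ge2$ variables that is computed with $s$
multiplications and divisions. In characteristic zero this number is
$2^{\Theta(s+n)}$, with arbitrary cancellations allowed. The upper bound also
holds for the cells of a tropical hypersurface over Puiseux series. It yields
complexity lower bounds that depend on the Newton polytope alone. The proof
attaches to each face a critical point of one function of small complexity.
\end{abstract}

\section{Introduction}

Let $L(f)$ denote the \emph{nonscalar complexity} of a non-zero polynomial
$f\in\CC[x_1,\dots,x_n]$. This is the least number of multiplications and
divisions needed to compute $f$ when linear operations are free. The
\emph{Newton polytope} $\Newt(f)\subset\RR^n$ is the convex hull of the
exponents that occur in $f$. We write $F(s,n)$ for the largest number of
non-empty faces of $\Newt(f)$ among all $f$ with $L(f)\le s$.

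If no terms cancel during the computation, then $\Newt(f)$ is built gate by
gate from Minkowski sums and convex hulls. In general it is not: a subtraction
can remove the boundary terms of a polynomial and expose interior terms, about
which the earlier polytopes say nothing. The degree still gives an estimate.
We have $\deg f\le2^s$, so a lattice triangulation of $\Newt(f)$ has at most
$2^{sn}$ maximal simplices, and
\begin{equation}\label{eq:volume}
  F(s,n)\le 2^{sn+n+1}.
\end{equation}
In this paper we show that the product $sn$ can be replaced by a sum.

\begin{theorem}[Theorem~\ref{thm:cells}, Proposition~\ref{prop:examples}]
\label{thm:main}
For all $s\ge0$ and $n\ge2$,
\[
  2^{s/5+n-4}\le F(s,n)\le 2^{4s+5n+2}.
\]
\end{theorem}

We prove the upper bound for Laurent polynomials with Puiseux series as
coefficients. There it bounds the number of cells, of all dimensions, of the
subdivision dual to the tropical hypersurface. As a consequence, if $\Newt(f)$
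has $\Phi$ faces, then every non-zero multiple of $f$ needs at least
$\frac14(\log_2\Phi-5n-2)$ operations, even to be approximated
(Corollary~\ref{cor:border}).

To our knowledge, a singly exponential bound on the number of faces was
available only for restricted circuits. A circuit is \emph{monotone} if it uses
additions, multiplications and positive constants only.

\begin{theorem}[Hrube\v s--Yehudayoff \cite{HY}]
If $f$ has a monotone circuit of size $s$, then $\Newt(f)$ is a linear image of
a polyhedron with $O(s)$ facets.
\end{theorem}

Such an image has $2^{O(s)}$ faces, an observation used by Goemans \cite{Goe}.
This route is closed for general circuits. The Pfaffian has circuits of
polynomial size, but its Newton polytope is the perfect matching polytope, which
is not the image of a polyhedron with polynomially many facets \cite{Rot}.
Theorem~\ref{thm:main} shows that the bound on faces survives nevertheless.

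For \emph{vertices} alone, a singly exponential bound can also be extracted from
topology. The vertices give independent cycles in the complement of $\{f=0\}$ in
the torus \cite{MY}, and the Betti numbers of this complement obey the
Milnor--Thom bound. This does not account for the other faces, since a polytope
in $\RR^n$ with $2^{O(n)}$ vertices can have $2^{\Omega(n^2)}$ faces.

Our proof considers the critical points of
\begin{equation}\label{eq:function}
  \frac12\sum_{i=1}^n\Big(\frac{x_i\,\partial_if}{f}-b_i\Big)^2
  +\varepsilon\sum_{i=1}^n a_i\log x_i
\end{equation}
for general $a,b$ and infinitesimal $\varepsilon$. We show that every face
accounts for at least one of them. At that point the vector
$(x_i\partial_if/f)_i$ is close to the orthogonal projection of $b$ to the affine
span of the face. The total number of critical points is bounded by Strassen's
degree method \cite{Str}, combined with the Baur--Strassen computation of
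derivatives \cite{BS}. Sorting critical points by their valuations is an
established technique for likelihood functions, see \cite{ABF}.

Let us also state the limits of the result. The proof needs characteristic zero,
including for the residue field. By the volume estimate, the lower bounds it
gives for polynomials of degree $d\ge2$ are of order at most $n\log d$, as with
the degree method. In particular, it does not bear on the $\tau$-conjecture for
Newton polygons \cite{KPTT}, which predicts a polynomial bound for sums of
products of sparse polynomials.

\section{Circuits and cells}

Let $K=\bigcup_{e\ge1}\CC((t^{1/e}))$ be the field of Puiseux series. It is
algebraically closed. We write $\val\colon K^*\to\QQ$ for its valuation and
$\mathcal O$ for its valuation ring, whose residue field is $\CC$. Throughout,
\[
  f=\sum_{\alpha\in A}c_\alpha x^\alpha,\qquad c_\alpha\in K^*,
\]
is a Laurent polynomial with finite non-empty support $A\subset\ZZ^n$.

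\begin{definition}
A \emph{circuit} of length $s$ for $f$ is a sequence
$g_1,\dots,g_s\in K(x_1,\dots,x_n)$ with the following properties.
\begin{itemize}
\item For each $j$, either $g_j=P_jQ_j$, or $g_j=P_j/Q_j$ with $Q_j\ne0$. Here
  $P_j$ and $Q_j$ are $K$-linear combinations of
  $1,x_1,\dots,x_n,g_1,\dots,g_{j-1}$.
\item The polynomial $f$ is a $K$-linear combination $P_0$ of
  $1,x_1,\dots,x_n,g_1,\dots,g_s$.
\end{itemize}
\end{definition}

A circuit with complex constants is a special case.

\begin{definition}
For $\alpha\in A$ and $w\in\RR^n$ set
$\ell_\alpha(w)=\val(c_\alpha)+\langle\alpha,w\rangle$. Let $A_w$ be the set of
those $\alpha\in A$ for which $\ell_\alpha(w)$ is minimal. The sets $A_w$ are
the \emph{cells} of $f$, and $\cells(f)$ is their number.
\end{definition}

The convex hulls of the cells form the regular subdivision of $\Newt(f)$ dual to
the tropical hypersurface of $f$. If all $c_\alpha$ lie in $\CC$, then
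$\cells(f)$ is the number of non-empty faces of $\Newt(f)$.

\begin{remark}\label{rem:full}
To bound $\cells(f)$, we may assume that $A$ spans $\RR^n$ affinely. Indeed, let
$r$ be the dimension of the affine span of $A$. If $r=0$, there is one cell.
Otherwise choose $r$ coordinates such that the projection to $\RR^r$ is bijective
on this span, and set the other variables equal to $1$. No two monomials are
identified, so the cells are unchanged.

The length of a circuit does not increase either, provided that the substitution
annihilates no denominator. To ensure this, first multiply the variables by
general elements of $\CC^*$, which does not affect the cells.
\end{remark}

\section{Critical points}

We use the operators $\theta_i=x_i\,\partial/\partial x_i$, and write
$\nabla=(\theta_1,\dots,\theta_n)$ and $D_p=\sum p_i\theta_i$ for a vector $p$.
Set
\[
  u(x)=\nabla\log f=\frac{\nabla f}{f},\qquad
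  H(x)=(\theta_i\theta_j\log f)_{i,j}.
\]

\begin{definition}
Let $U=\{x\in(K^*)^n: f(x)\ne0\}$ and define
\[
  \Psi\colon U\times K^n\to K^{2n},\qquad
  \Psi(x,y)=\big(u(x)+y,\;H(x)y\big).
\]
A point is \emph{non-degenerate} if the Jacobian matrix of $\Psi$ is invertible
there. We denote by $N(f)$ the largest number of non-degenerate points in a
fibre of $\Psi$.
\end{definition}

\begin{remark}
Eliminating $y$ identifies the fibre over $(b,\varepsilon a)$ with the critical
set of \eqref{eq:function}. For $f=1+x$ we have $H=u(1-u)$, and the fibre is
given by $u(1-u)(b-u)=\varepsilon a$. Its three solutions are close to $u=0$,
$u=1$ and $u=b$. They correspond to the three faces of the segment $[0,1]$.
\end{remark}

\begin{proposition}\label{prop:bezout}
If $f$ has a circuit of length $s$, then $N(f)\le2^{4s+5n+2}$.
\end{proposition}

\begin{proof}
We may assume $N(f)>0$. Then $\Psi$ is dominant and generically finite. On the
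set of non-degenerate points it is \'etale, so $N(f)$ is at most the cardinality
of a general fibre. Let $U_0\subset U$ be the dense open set on which the circuit
can be evaluated without dividing by zero. A general fibre is contained in
$U_0\times K^n$. We describe it by quadratic equations.

Regard $g_1,\dots,g_s$ as new variables. Set $r_j=g_j-P_jQ_j$ for a
multiplication and $r_j=g_jQ_j-P_j$ for a division. The matrix
$\partial r/\partial g$ is triangular, and its $j$-th diagonal entry is $1$ or
$Q_j$, respectively. Introduce further variables $\nu$,
$\lambda_1,\dots,\lambda_s$, $\gamma_1,\dots,\gamma_n$, $u_1,\dots,u_n$, and the
equations
\begin{align*}
  r_j&=0 && (1\le j\le s),\\
  \nu P_0&=1,\\
  \sum_j\lambda_j\frac{\partial r_j}{\partial g_k}
    &=\nu\frac{\partial P_0}{\partial g_k} && (1\le k\le s),\\
  \gamma_i&=\nu\frac{\partial P_0}{\partial x_i}
    -\sum_j\lambda_j\frac{\partial r_j}{\partial x_i} && (1\le i\le n),\\
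  u_i&=x_i\gamma_i && (1\le i\le n).
\end{align*}
These are $M=2s+2n+1$ equations of degree at most two. We abbreviate them as
$R(x,\omega)=0$, where $\omega=(g,\nu,\lambda,\gamma,u)$.

Consider the open part of the solution set on which all $x_i$ and all
denominators $Q_j$ are non-zero. There the equations determine
$g,\nu,\lambda,\gamma,u$ one after the other, so this part is the graph of a
regular map $\omega(x)$ on $U_0$. Along it, $\partial R/\partial\omega$ is block
triangular with invertible diagonal blocks. Differentiating $r(x,g(x))=0$ and
using the third line gives $\gamma_i=\partial_if/f$. Hence the last block of
$\omega(x)$ is $u(x)$.

Now add variables $\dot x,\dot\omega,y$ and the equations
\[
  \frac{\partial R}{\partial x}\,\dot x
  +\frac{\partial R}{\partial\omega}\,\dot\omega=0,
  \qquad \dot x_i=x_iy_i\quad(1\le i\le n).
\]
These are $M+n$ more equations of degree at most two. On the open part they say
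that $\dot\omega=D_y\,\omega(x)$, and in particular $\dot u=H(x)y$. A fibre of
$\Psi$ is then cut out by fixing $u+y$ and $\dot u$, which are linear conditions.

Thus the points of a general fibre give distinct isolated solutions of a system
of $2M+n=4s+5n+2$ equations of degree at most two and some linear equations.
The claim follows from B\'ezout's inequality \cite[Example~12.3.1]{Ful}.
\end{proof}

\section{Tropical critical points}

In this section we assume that $A$ spans $\RR^n$ affinely, and we prove that
$\cells(f)\le N(f)$. The plan is to prescribe, for each cell, a valuation of $x$
at which the equations of a fibre have a non-degenerate reduction.

For a cell $C$, let $E\subset\RR^n$ be the span of the differences of its
elements. Let $\pi\colon\RR^n\to E^\perp$ be the orthogonal projection, and fix
an element $\alpha_0\in C$. All three depend on $C$.

\begin{lemma}\label{lem:weights}
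There is a rational number $\mu>0$ such that every cell $C$ admits a point
$w\in\QQ^n$ with the following properties.
\begin{enumerate}
\item[(a)] We have $A_w=C$, and $\ell_\alpha(w)\ge\ell_{\alpha_0}(w)+\mu$ for all
  $\alpha\in A\setminus C$.
\item[(b)] Let $G$ be the set of $\alpha\in A\setminus C$ for which equality
  holds in (a). Then the vectors $\pi(\alpha-\alpha_0)$, $\alpha\in G$, span
  $E^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equations $\ell_\alpha=\ell_{\alpha_0}$, $\alpha\in C$, define a rational
affine space parallel to $E^\perp$. Inside it, the inequalities in (a) define a
rational polyhedron. Since $C$ is a cell, this polyhedron is non-empty for small
$\mu$, and we choose $\mu$ small enough for all cells at once. The polyhedron
contains no line, because the vectors $\alpha-\alpha_0$ span $\RR^n$. Hence it
has a vertex $w$. Property (b) says precisely that the constraints which are
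tight at $w$ determine $w$.
\end{proof}

\begin{lemma}\label{lem:determinant}
Let $B\subset\ZZ^n$ be finite. For $\beta\in B$ let $e_\beta\in\CC^*$ and
$v_\beta\in\RR^k$, and assume that the $v_\beta$ span $\RR^k$. Then the Laurent
polynomial
\[
  \det\Big(\sum_{\beta\in B}e_\beta z^\beta\,v_\beta v_\beta^T\Big)
\]
is non-zero.
\end{lemma}

\begin{proof}
Call $S\subset B$ a basis if $(v_\beta)_{\beta\in S}$ is a basis of $\RR^k$. By
the Cauchy--Binet formula, the determinant equals
\[
  \sum_{S\text{ basis}}\det\big((v_\beta)_{\beta\in S}\big)^2
  \prod_{\beta\in S}e_\beta z^\beta .
\]
Choose a linear form on $\RR^n$ that is injective on $B$, and call its values
weights. We claim that there is only one basis of least total weight.

Suppose $S\ne S'$ are two of them. Let $\beta$ be the lightest element of their
symmetric difference, say $\beta\in S$. The expansion of $v_\beta$ in the basis
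$S'$ involves some $\beta'\in S'\setminus S$. Replacing $\beta'$ by $\beta$ turns
$S'$ into a lighter basis, a contradiction. So the monomial of the lightest basis
occurs only once in the sum and cannot cancel.
\end{proof}

\begin{proposition}\label{prop:lifting}
We have $\cells(f)\le N(f)$.
\end{proposition}

\begin{proof}
Let $\mu$ be as in Lemma~\ref{lem:weights}. For $a,b\in\CC^n$ consider the system
\begin{equation}\label{eq:fibre}
  u(x)+y=b,\qquad H(x)y=t^\mu a .
\end{equation}
Fix a cell $C$, with $w$ and $G$ as in the lemma. We show that for general
$(a,b)$ there is a non-degenerate solution with $\val(x)=w$.

\emph{Step 1: rescaling.} Substitute
\[
  x_i=t^{w_i}z_i,\qquad y=p+t^\mu q,\qquad
  p\in E^\perp\otimes_\RR K,\quad q\in E\otimes_\RR K .
\]
This is an invertible linear change of variables, and it preserves the operators
$\theta_i$. Write
\[
  h(z):=t^{-\ell_{\alpha_0}(w)}z^{-\alpha_0}f(t^wz)=h_0(z)+t^\mu h_1(z),
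\]
where $h_0$ collects the terms coming from $C$. By Lemma~\ref{lem:weights}(a),
both $h_0$ and $h_1$ have coefficients in $\mathcal O$. Their reductions
$\varphi,\psi\in\CC[z^{\pm1}]$ have supports $C-\alpha_0$ and $G-\alpha_0$,
respectively.

All exponents of $h_0$ lie in $E$. Therefore $D_ph_0=0$, and
$D_p\log h=t^\mu D_ph_1/h$. Since $Hy=\nabla D_y\log h$, where $\nabla$ acts on
$z$ only, the second equation of \eqref{eq:fibre} is divisible by $t^\mu$. The
system becomes
\begin{equation}\label{eq:rescaled}
  \alpha_0+\nabla\log h+p+t^\mu q=b,\qquad
  \nabla\Big(\frac{D_ph_1}{h}\Big)+\nabla D_q\log h=a .
\end{equation}
The left hand sides are polynomials in $z^{\pm1},p,q,1/h$ with coefficients in
$\mathcal O$. The reduction of \eqref{eq:rescaled} is the complex system
\begin{equation}\label{eq:reduced}
  \alpha_0+\nabla\log\varphi+p=b,\qquad
  \nabla\Big(\frac{D_p\psi}{\varphi}\Big)+\nabla D_q\log\varphi=a .
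\end{equation}

\emph{Step 2: the reduced system.} Regard \eqref{eq:reduced} as a map
$\Psi_C\colon(z,p,q)\mapsto(b,a)$ between complex varieties of dimension $2n$,
defined for $z\in(\CC^*)^n$ with $\varphi(z)\ne0$. We claim that its Jacobian
determinant does not vanish identically.

Use local coordinates $z=\exp(\xi+\zeta)$, with $\xi\in E\otimes\CC$ and
$\zeta\in E^\perp\otimes\CC$. Then $\varphi$ depends on $\xi$ only. Decompose
$b=b'+b''$ and $a=a'+a''$ along $E$ and $E^\perp$. From \eqref{eq:reduced} we read
off the following.
\begin{itemize}
\item The component $b'$ depends on $\xi$ only, with derivative
  $\Hess_\xi\log\varphi$.
\item We have $b''=\pi(\alpha_0)+p$.
\item The component $a''=\varphi^{-1}\nabla_\zeta D_p\psi$ does not depend on $q$.
  Its derivative in $\zeta$ is $\varphi^{-1}\Hess_\zeta D_p\psi$.
\item The derivative of $a'$ in $q$ is $\Hess_\xi\log\varphi$.
\end{itemize}
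So the Jacobian matrix of $(\xi,p,\zeta,q)\mapsto(b',b'',a'',a')$ is block
triangular, with determinant
\[
  \det(\Hess_\xi\log\varphi)^2\cdot
  \det\big(\varphi^{-1}\Hess_\zeta D_p\psi\big).
\]
Here we use orthonormal bases of $E$ and $E^\perp$, and an empty determinant
is $1$.

For the first factor, apply Lemma~\ref{lem:determinant} to the terms of $\varphi$
and the vectors $v_\beta=(1,\beta)$, which span $\RR\oplus E$. It gives
\[
  0\ne\det\begin{pmatrix}\varphi&(\nabla_\xi\varphi)^T\\
  \nabla_\xi\varphi&\Hess_\xi\varphi\end{pmatrix}
  =\varphi^{1+\dim E}\det(\Hess_\xi\log\varphi).
\]
For the second factor, write $\psi=\sum\psi_\beta z^\beta$. Then
\[
  \Hess_\zeta D_p\psi
  =\sum_\beta\langle\beta,p\rangle\,\psi_\beta z^\beta\,\pi(\beta)\pi(\beta)^T .
\]
For general $p$ we have $\langle\beta,p\rangle\ne0$ whenever $\pi(\beta)\ne0$.
These vectors $\pi(\beta)$ span $E^\perp$ by Lemma~\ref{lem:weights}(b), so
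Lemma~\ref{lem:determinant} applies again. This proves the claim.

\emph{Step 3: lifting.} By Step 2, the points at which $\Psi_C$ has invertible
Jacobian matrix are mapped onto a dense Zariski open subset of $\CC^{2n}$. Choose
$(b,a)$ in the intersection of these subsets over all cells.

For each cell, \eqref{eq:reduced} now has a solution with invertible Jacobian
matrix. The coefficients of \eqref{eq:rescaled} lie in $\CC[[t^{1/e}]]$ for some
$e$. By Hensel's lemma the solution lifts to a solution of \eqref{eq:rescaled}
over this ring, at which the $z_i$, the value $h(z)$ and the Jacobian determinant
are units. Undoing Step 1 gives a non-degenerate solution of \eqref{eq:fibre}
with $\val(x)=w$.

The solution determines its cell, since $C=A_{\val(x)}$. Hence the fibre of
$\Psi$ over $(b,t^\mu a)$ contains at least $\cells(f)$ non-degenerate points.
\end{proof}

\section{Counting faces}

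We first combine the two estimates for $N(f)$.

\begin{theorem}\label{thm:cells}
Let $f\in K[x_1^{\pm1},\dots,x_n^{\pm1}]$ be non-zero and have a circuit of
length $s$. Then
\[
  \cells(f)\le2^{4s+5n+2}.
\]
\end{theorem}

\begin{proof}
By Remark~\ref{rem:full} we may assume that $A$ spans $\RR^n$ affinely. Now apply
Propositions~\ref{prop:lifting} and~\ref{prop:bezout}.
\end{proof}

\begin{remark}
A circuit involves finitely many constants. In characteristic zero, the field
they generate embeds in $\CC$. So the upper bound in Theorem~\ref{thm:main} holds
over every field of characteristic zero.
\end{remark}

The next statement completes the proof of Theorem~\ref{thm:main}. It uses the
familiar fact that iterating a tent map doubles the number of linear pieces.

\begin{proposition}\label{prop:examples}
For $s\ge0$ and $n\ge2$ we have $F(s,n)\ge2^{s/5+n-4}$.
\end{proposition}

\begin{proof}
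For $s<2$ take $1+x_1+\dots+x_n$. Otherwise let $r=\lfloor(s-2)/5\rfloor$. Set
$p_0=x_1$, $q_0=1$ and
\[
  p_{k+1}=p_k^2+x_2^{2^{r-k}}q_k^2,\qquad q_{k+1}=p_kq_k\qquad(0\le k<r).
\]
The powers of $x_2$ take $r$ squarings, and each step takes four
multiplications. Therefore $f=p_rq_r\,(1+x_3+\dots+x_n)$ satisfies
$L(f)\le5r+2\le s$.

For a polynomial $g$ in $x_1,x_2$, let $T_g(w)$ be the minimum of
$\alpha_1w+\alpha_2$ over its exponents. All coefficients above are positive, so
nothing cancels. Hence $\delta_k=T_{p_k}-T_{q_k}$ satisfies
\[
  \delta_0(w)=w,\qquad \delta_{k+1}=\min(\delta_k,\,2^{r-k}-\delta_k).
\]
By induction, $\delta_k$ has $2^k$ linear pieces on $[0,2^r]$, alternately
increasing and decreasing, each mapped onto $[0,2^{r-k}]$.

A corner of $\delta_r$ is a corner of one of the concave functions $T_{p_r}$ and
$T_{q_r}$, and thus of their sum $T_{p_rq_r}$. It follows that $\Newt(p_rq_r)$ has
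at least $2^r$ vertices. The polytope $\Newt(f)$ is its product with a simplex of
dimension $n-2$, so it has at least $2^{r+n-2}\ge2^{s/5+n-4}$ faces.
\end{proof}

We finish with some consequences for complexity. We say that
$g\in\CC[x_1,\dots,x_n]$ can be \emph{approximated with $s$ operations} if there
is a polynomial $\tilde g\in\mathcal O[x_1,\dots,x_n]$ with reduction $g$ that has
a circuit of length $s$ over $K$. This includes the case $L(g)\le s$.

\begin{corollary}\label{cor:border}
Let $f\in\CC[x_1,\dots,x_n]$ be non-zero, and let $\Phi$ be the number of
non-empty faces of $\Newt(f)$. If a non-zero multiple of $f$ can be approximated
with $s$ operations, then
\[
  s\ge\tfrac14\,(\log_2\Phi-5n-2).
\]
\end{corollary}

\begin{proof}
Let $g$ be the multiple and $\tilde g$ its approximation. Since $\Newt(f)$ is a
Minkowski summand of $\Newt(g)$, the normal fan of $\Newt(g)$ refines that of
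$\Newt(f)$. Hence $\Phi\le\cells(g)$.

The cell of $\tilde g$ at $0\in\RR^n$ is the support of $g$. For $w\in\RR^n$ and
small $\delta>0$, the cell of $\tilde g$ at $\delta w$ is therefore the cell of
$g$ at $w$. So $\cells(g)\le\cells(\tilde g)$, and Theorem~\ref{thm:cells}
applies.
\end{proof}

\begin{corollary}
Let $f$ be a symmetric polynomial in $n$ variables whose lexicographically
largest exponent has pairwise distinct entries. Then approximating any non-zero
multiple of $f$ takes at least $\frac14n\log_2n-O(n)$ operations.
\end{corollary}

\begin{proof}
This exponent is a vertex of $\Newt(f)$, and so are its $n!$ permutations. Apply
Corollary~\ref{cor:border}.
\end{proof}

\begin{remark}
The corollary covers, for example, the monomial symmetric polynomials and the
Schur polynomials indexed by $\lambda_1>\dots>\lambda_n\ge0$. Its order cannot be
improved, because $\prod_{i<j}(x_i-x_j)^2$ has nonscalar complexity $O(n\log n)$
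by fast multipoint evaluation, see \cite{BCS}.
\end{remark}

\begin{thebibliography}{KPTT15}

\bibitem[ABF+23]{ABF}
D.~Agostini, T.~Brysiewicz, C.~Fevola, L.~K\"uhne, B.~Sturmfels and S.~Telen.
\emph{Likelihood degenerations}. Adv. Math. 414 (2023).

\bibitem[BS83]{BS}
W.~Baur and V.~Strassen. \emph{The complexity of partial derivatives}.
Theoret. Comput. Sci. 22 (1983).

\bibitem[BCS97]{BCS}
P.~B\"urgisser, M.~Clausen and M.~A.~Shokrollahi.
\emph{Algebraic complexity theory}. Springer, 1997.

\bibitem[Ful98]{Ful}
W.~Fulton. \emph{Intersection theory}. Second edition. Springer, 1998.

\bibitem[Goe15]{Goe}
M.~X.~Goemans. \emph{Smallest compact formulation for the permutahedron}.
Math. Program. 153 (2015).

\bibitem[HY23]{HY}
P.~Hrube\v s and A.~Yehudayoff. \emph{Shadows of Newton polytopes}.
Israel J. Math. 256 (2023).

\bibitem[KPTT15]{KPTT}
P.~Koiran, N.~Portier, S.~Tavenas and S.~Thomass\'e.
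\emph{A $\tau$-conjecture for Newton polygons}.
Found. Comput. Math. 15 (2015). arXiv:1308.2286.

\bibitem[MY82]{MY}
M.~A.~Mkrtchyan and A.~P.~Yuzhakov. \emph{The Newton polytope and the Laurent
series of a rational function of $n$ variables}.
Izv. Akad. Nauk Armyan. SSR Ser. Mat. 17 (1982).

\bibitem[Rot17]{Rot}
T.~Rothvoss. \emph{The matching polytope has exponential extension complexity}.
J. ACM 64 (2017).

\bibitem[Str73]{Str}
V.~Strassen. \emph{Die Berechnungskomplexit\"at von elementarsymmetrischen
Funktionen und von Interpolationskoeffizienten}. Numer. Math. 20 (1973).

\end{thebibliography}

\end{document}
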